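\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\Hh}{H^{\frac12}}
\newcommand{\Dh}{D^{\frac12}}

\begin{document}

\title[A short proof of minimal mass blow up for mBO]{A short construction of a minimal mass blow up solution of the modified Benjamin-Ono equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martel and Pilod (Math. Ann., 369 (2017)) proved that the mass critical equation
\[
u_t+(u^3-Du)_x=0,\qquad D=|\partial_x|,
\]
has a solution with the mass of the ground state which blows up as $t\downarrow0$. It is asymptotic in $\Hh(\R)$ to a single bubble of size $\lambda(t)\sim t$ located at $x(t)\sim-|\ln t|$.

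We give a short proof of this theorem. The size of the remainder is controlled by the conserved mass and energy. Its shape is detected by a primitive of the solution. One localized Virial identity then reduces the problem to a scalar linear differential inequality. The proof needs no refined blow up profile, no weighted energy functional and no topological argument.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main result}
This paper concerns real-valued solutions of the modified Benjamin-Ono equation
\begin{equation}\label{mBO}
u_t+(u^3-Du)_x=0,\qquad t\in\R,\ x\in\R .
\end{equation}
Here $D^\alpha$ is the Fourier multiplier with symbol $|\xi|^\alpha$, and $D=D^1=\mathcal H\partial_x$, where $\mathcal H$ is convolution with $\mathrm{p.v.}\,\frac1{\pi x}$. The Cauchy problem is locally well-posed in $\Hh(\R)$ by \cite{KT}, and the flow preserves
\[
M(u)=\frac12\int u^2,\qquad E(u)=\frac12\int|\Dh u|^2-\frac14\int u^4 .
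\]
Let $Q$ be the ground state, that is, the even positive solution of
\begin{equation}\label{eqQ}
DQ+Q=Q^3
\end{equation}
which optimizes the Gagliardo-Nirenberg inequality $\int f^4\le C\int f^2\int|\Dh f|^2$; see \cite{We,ABS} for existence and \cite{FL} for uniqueness. By this inequality, solutions with $M(u)<M(Q)$ are global. The following theorem of Martel and Pilod \cite[Theorem~1.1]{MP}, which we state with explicit rates, shows that blow up does occur at the mass of~$Q$.

\begin{theorem}\label{th1}
There are $T_0>0$, a solution $S\in C((0,T_0]:\Hh(\R))$ of \eqref{mBO} and continuous functions $\lambda(t)>0$, $x(t)$ such that, for all $t\in(0,T_0]$, one has $\|S(t)\|_{L^2}=\|Q\|_{L^2}$,
\begin{equation}\label{th:S}
\Big\|S(t)-\frac1{\lambda^{\frac12}(t)}Q\Big(\frac{\cdot-x(t)}{\lambda(t)}\Big)\Big\|_{\Hh}\lesssim t^{\frac1{16}},
\end{equation}
and
\begin{equation}\label{th:param}
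\Big|\frac{\lambda(t)}t-1\Big|+|x(t)-\ln t|\lesssim t^{\frac18}.
\end{equation}
In particular, $\lambda(t)\sim t$, $x(t)\sim-|\ln t|$ and $\|\Dh S(t)\|_{L^2}\sim t^{-\frac12}\|\Dh Q\|_{L^2}$ as $t\downarrow0$.
\end{theorem}

Our purpose is to give a simple proof. We quote only the basic properties of $Q$ (Proposition~\ref{pr:Q}) and the Cauchy theory (Theorem~\ref{th:CP}). Both predate \cite{MP} and are also used there.

\subsection{Comments and references}
For the mass critical nonlinear Schr\"odinger equation, the minimal mass blow up solution is explicit, and it is unique by Merle \cite{Me93}. Rapha\"el and Szeftel \cite{RS} constructed such a solution for an inhomogeneous equation, where no explicit formula is available, by coupling an energy functional with a localized Virial functional. For the critical generalized KdV equation, existence and uniqueness are due to Martel, Merle and Rapha\"el \cite{MMR}. Combet and Martel \cite{CM} showed that this solution has a fixed tail on the left; see also the recent preprint \cite{ZLL} on the dynamics at the threshold mass.

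To our knowledge, the only earlier proof of Theorem~\ref{th1} is that of \cite{MP}, which extends the method of \cite{RS} to \eqref{mBO}. The solution is decomposed there around a refined profile, obtained by inverting the linearized operator. The remainder is measured by a weighted energy, whose variation requires the localization estimates of \cite{KM,KMR}, a Virial functional and two further correctors. The initial scale is then selected by a topological argument.

Of these ingredients we keep only the Virial functional, and the computation in Lemma~\ref{le:G} is a version of \cite[Lemma~4.2]{MP}. The observation that a Virial identity can be completed into the quadratic form of the linearized energy is due to \cite{RS}. Our functional $J$ is a variant of the one used to follow the scale in \cite{MM,MP}, which goes back to Bona, Souganidis and Strauss \cite{BSS}. Passing to the limit in a sequence of solutions with well prepared data is the scheme of Merle \cite{Me90} and Martel \cite{Ma}. The new point is to replace the weighted energy estimate by the exact conservation laws, together with a sharp lower bound on the radiated mass that is read off from a primitive of the solution.

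The exponents in Theorem~\ref{th1} are not optimized. The proof in \cite{MP} gives a better power in \eqref{th:S} and a weaker one in \eqref{th:param}.

\subsection{Notation}
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $L^2(\R)$, and $\|f\|_{\Hh}^2=\|f\|^2+\|\Dh f\|^2$. The embeddings $\Hh\subset L^k$, $2\le k<\infty$, are used without comment. Constants in $\lesssim$ and $O(\cdot)$, and those denoted by $C$, depend only on $Q$ and on fixed auxiliary functions. A dot denotes $\frac d{dt}$. We set
\[
\Lambda f=\frac12f+yf',\qquad \cL=D+1-3Q^2,\qquad q=\int Q,\qquad p=\frac{q^2}8,
\]
and we fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\subsection{Outline of the proof}
The following heuristic explains the choices below. A bubble of size $\lambda$ has integral $q\lambda^{\frac12}$, while $\int u$ is conserved. Hence a bubble which grows as it travels must leave behind a tail of height $-q\,d(\lambda^{\frac12})/dx$. For $\lambda=t$ and $x(t)=\ln t$, this tail is $-\frac q2e^{x/2}\mathbf 1_{x<\ln t}$, and its squared $L^2$ norm is $2pt$. On the other hand, if $M(u)=M(Q)$ and $E(u)=p$, the rescaled remainder $\eps$ satisfies $(\cL\eps,\eps)\approx2p\lambda$. So the tail uses up everything that the conservation laws allow. It should therefore be enough to prove that the tail is present, which is a \emph{linear} statement about $\eps$.

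After the preliminaries of Sect.~\ref{S2}, we define in Sect.~\ref{S3} solutions which start from a bubble and its tail at a small time $\tau$. In Sect.~\ref{S4}, we use a primitive of the solution to express the component of $\eps$ along the tail by a quantity $Y$ which obeys a simple differential equation. In Sect.~\ref{S5}, a Virial identity gives a differential inequality for a corrected scale $r\approx\lambda^{\frac12}$. Together they bound $Y-r$ from above, and the conservation laws bound it from below. This yields all the estimates, uniformly in $\tau$. In Sect.~\ref{S6}, we let $\tau\to0$.

\section{Solitary wave and tail}\label{S2}

\subsection{Solitary waves}
\begin{proposition}[\cite{We,ABS,FL}]\label{pr:Q}
The ground state $Q$ belongs to $H^k(\R)$ for all $k$, satisfies $E(Q)=0$, and
\[
|Q(y)|+|yQ'(y)|\lesssim(1+y^2)^{-1}.
\]
The operator $\cL$ is self-adjoint on $L^2$ with domain $H^1$ and essential spectrum $[1,\infty)$. It has exactly one negative eigenvalue, which is simple, and $\ker\cL=\R Q'$.
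\end{proposition}

From \eqref{eqQ}, scaling and integration, we have
\begin{equation}\label{idQ}
\cL Q=-2Q^3,\quad \cL\Lambda Q=-Q,\quad (Q,\Lambda Q)=0,\quad \int Q^3=q,\quad\int\Lambda Q=-\frac q2 .
\end{equation}
The second identity shows that $\Lambda Q\in H^1$, so that $yQ''\in L^2$. We use the following standard form of coercivity.

\begin{lemma}\label{le:coer}
There is $\kappa>0$ such that, for all $f\in\Hh$,
\[
(\cL f,f)\ge\kappa\|f\|_{\Hh}^2-\kappa^{-1}\big[(f,Q^3)^2+(f,Q')^2\big].
\]
\end{lemma}

\begin{proof}
It suffices to treat $f$ orthogonal to $Q^3$ and $Q'$. Then $(\cL f,Q)=0$. Let $e$ be an eigenfunction for the negative eigenvalue. Since $(\cL Q,Q)<0$, we have $(Q,e)\ne0$, so $g=f-cQ$ is orthogonal to $e$ for some $c\in\R$. It is also orthogonal to $Q'$. By the spectral theorem,
\[
(\cL f,f)=(\cL g,g)+2c^2\int Q^4\gtrsim\|g\|^2+c^2\gtrsim\|f\|^2 .
\]
We conclude with $\|f\|_{\Hh}^2\le(\cL f,f)+C\|f\|^2$.
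\end{proof}

\subsection{Definition and estimates for the tail}
For $0<\lambda\le1$, let
\[
\Gamma_\lambda(y)=-\frac q2\,\lambda\, e^{\lambda y/2}\chi(y).
\]
Direct computation gives the first two of the following estimates. The other two follow from them, since $\|Df\|=\|f'\|$ and $\|\Dh f\|^2\le\|f\|\,\|f'\|$:
\begin{equation}\label{tail}
\begin{gathered}
\|\Gamma_\lambda\|^2=2p\lambda+O(\lambda^2),\qquad \|\Gamma_\lambda\|_{L^\infty}+\|\Gamma_\lambda'\|\lesssim\lambda,\\
\|\cL\Gamma_\lambda-\Gamma_\lambda\|\lesssim\lambda,\qquad\|\Dh\Gamma_\lambda\|\lesssim\lambda^{\frac34}.
\end{gathered}
\end{equation}

\subsection{Cauchy problem and weak continuity of the flow}
\begin{theorem}[\cite{KT,CK}]\label{th:CP}
{\rm(i)} Let $s\ge\frac12$ and $u_0\in H^s$. There is a solution $u\in C([-T,T]:H^s)$ of \eqref{mBO} with $u(0)=u_0$, unique in the class of \cite{KT}, where $T>0$ depends only on a bound for $\|u_0\|_{\Hh}$. Its mass and energy are constant.

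{\rm(ii)} Let $I$ be a compact interval and $t_1\in I$. Let $(u_n)$ be a sequence of solutions, bounded in $C(I:\Hh)$, such that $u_n(t_1)\rightharpoonup v$ in $\Hh$. Then the solution $u$ with $u(t_1)=v$ exists on $I$, and $u_n(t)\rightharpoonup u(t)$ in $\Hh$ for all $t\in I$.
\end{theorem}

Part (i) is \cite[Theorem~1.1]{KT}, which holds for both signs of the nonlinearity (see the first footnote there). Part (ii) is the closing remark of \cite{CK}. It is written there for the defocusing sign, but it relies only on the local theory of \cite{KT}, and $I$ is covered by finitely many intervals of local existence. We call a solution \emph{smooth} if it is continuous in time with values in every $H^s$.

\subsection{Decomposition of the solution}
Let $u$ be a smooth solution. Given $C^1$ functions $\lambda(t)>0$ and $x(t)$, we write
\begin{equation}\label{dec}
u(t,x)=\lambda^{-\frac12}Q(y)+w(t,x),\qquad w(t,x)=\lambda^{-\frac12}\eps(t,y),\qquad y=\frac{x-x(t)}{\lambda(t)},
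\end{equation}
and we set
\[
\sigma=\lambda\dot\lambda,\qquad \xi=\lambda\dot x-1,\qquad V=D\eps-3Q^2\eps-3Q\eps^2-\eps^3 .
\]
By \eqref{eqQ} and \eqref{mBO},
\begin{equation}\label{eqw}
Du-u^3=\lambda^{-\frac32}(V-Q),\qquad w_t=\lambda^{-\frac52}\big(V_y+\sigma\Lambda Q+\xi Q'\big),
\end{equation}
where the right-hand sides are evaluated at $y$. We say that \eqref{dec} is \emph{admissible} if
\begin{equation}\label{adm}
(\eps,Q^3)=(\eps,Q')=0,\qquad\|\eps\|_{\Hh}<\delta,
\end{equation}
where $\delta>0$ is a small constant depending only on $Q$.

\begin{lemma}\label{le:mod}
If \eqref{adm} holds at some time for some values of the two parameters, then these values extend uniquely to an admissible decomposition near that time. Any admissible decomposition satisfies
\begin{equation}\label{mod}
|\sigma|+|\xi|\lesssim\|\eps\|_{\Hh}.
\end{equation}
\end{lemma}

\begin{proof}
The orthogonality conditions read $\int w\,Z(y)\,dx=0$ for $Z=Q^3$ and $Z=Q'$. In both cases, $Z'\in H^1$ and $yZ'\in L^2$. By \eqref{eqw}, their time derivatives are
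\[
\sigma(\Lambda Q-0,Z)-\sigma(\eps,yZ')+\xi(Q',Z)-\xi(\eps,Z')=(V+\eps,Z').
\]
We have $(\Lambda Q,Q^3)=\frac14\int Q^4$ and, by parity, $(Q',Q^3)=(\Lambda Q,Q')=0$. So the matrix of this linear system for $(\sigma,\xi)$ is $O(\delta)$-close to a fixed invertible diagonal matrix. Up to a power of $\lambda$, it is the Jacobian matrix of the two conditions with respect to the parameters, and the first claim follows from the implicit function theorem. Since $|(V+\eps,Z')|\lesssim\|\eps\|_{\Hh}$, we also obtain \eqref{mod}.
\end{proof}

\subsection{A localization estimate}
For $A\ge1$, let
\begin{equation}\label{zeta}
\zeta(y)=\chi\Big(\frac{|y|}A\Big),\qquad\varphi(y)=\int_0^y\zeta^2 .
\end{equation}
Thus $|\varphi(y)|\le\min(|y|,2A)$, and $\varphi(y)=y$ for $|y|\le A$. The kernel formulas in the next proof are classical; compare \cite{KM} for the first and \cite{LY} for the second.

\begin{lemma}\label{le:loc}
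For all $f\in H^2$,
\[
\int\varphi f\,(Df)'=-\|\Dh(\zeta f)\|^2+O\big(A^{-1}\|f\|^2\big).
\]
\end{lemma}

\begin{proof}
By density, assume $f\in C_c^\infty$. The left-hand side equals $-\int\varphi f'\mathcal Hf'-\int\zeta^2fDf$. Symmetrizing, and then integrating by parts in each variable, we find
\[
\int\varphi f'\mathcal Hf'=\frac1{2\pi}\iint\frac{\varphi(a)-\varphi(b)}{a-b}f'(a)f'(b)\,da\,db=\frac1{2\pi}\iint K_1(a,b)f(a)f(b)\,da\,db,
\]
where $K_1(a,b)=\int_0^1\theta(1-\theta)\varphi'''(\theta a+(1-\theta)b)\,d\theta$. Next, the formula
$(Df,g)=\frac1{2\pi}\iint\frac{(f(a)-f(b))(g(a)-g(b))}{(a-b)^2}\,da\,db$ gives
\[
\|\Dh(\zeta f)\|^2-\int\zeta^2fDf=\frac1{2\pi}\iint K_2(a,b)f(a)f(b)\,da\,db,\qquad K_2(a,b)=\frac{(\zeta(a)-\zeta(b))^2}{(a-b)^2}.
\]
Both kernels are symmetric, and for every $a$,
\[
\int|K_1(a,b)|\,db\le\|\varphi'''\|_{L^1}\lesssim A^{-1},\qquad\int K_2(a,b)\,db\lesssim\int\min(A^{-2},h^{-2})\,dh\lesssim A^{-1}.
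\]
The result follows from Schur's test.
\end{proof}

\section{Uniform estimates}\label{S3}

\subsection{Uniform bounds for a family of solutions}
The functions $Q$, $Q^3$, $Q'$ are integrable and linearly independent. Fix $h_1,h_2,h_3\in C_c^\infty$ dual to them. Since $|\Gamma_\tau|\lesssim\tau$, for small $\tau>0$ there are coefficients $a_j=O(\tau)$ such that
\[
\eps^{in}=\Gamma_\tau+\sum_{j=1}^3a_jh_j\quad\text{satisfies}\quad(\eps^{in},Q^3)=(\eps^{in},Q')=0,\quad(\eps^{in},Q)=-p\tau .
\]
By \eqref{tail}, we have $\|\eps^{in}\|_{\Hh}^2\lesssim\tau$ and
\begin{equation}\label{init}
\|\eps^{in}\|^2=2p\tau+O(\tau^2),\quad(\eps^{in},\Gamma_\tau)=2p\tau+O(\tau^2),\quad(\cL\eps^{in},\eps^{in})=2p\tau+O(\tau^{\frac32}).
\end{equation}
Let $u$ be the smooth solution of \eqref{mBO} such that
\begin{equation}\label{data}
u(\tau,x)=\tau^{-\frac12}(Q+\eps^{in})\Big(\frac{x-\ln\tau}\tau\Big).
\end{equation}
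Note that $u(\tau)\in L^1$. By Lemma~\ref{le:mod}, $u$ has an admissible decomposition near $t=\tau$ with $\lambda(\tau)=\tau$, $x(\tau)=\ln\tau$ and $\eps(\tau)=\eps^{in}$.

\begin{proposition}\label{pr:unif}
There is $T_0>0$ such that, for every $\tau\in(0,T_0)$, the solution $u$ and its admissible decomposition exist on $[\tau,T_0]$ and satisfy there
\begin{equation}\label{unif}
|\lambda(t)-t|+\|\eps(t)-\Gamma_{\lambda(t)}\|_{\Hh}^2\lesssim t^{\frac98},\qquad|x(t)-\ln t|\lesssim t^{\frac18},
\end{equation}
with constants independent of $\tau$.
\end{proposition}

The proof occupies the rest of this section and Sections~\ref{S4} and~\ref{S5}. Let $T^\star\in(\tau,T_0]$ be maximal such that $u$ and its admissible decomposition exist on $[\tau,T^\star)$ and satisfy the bootstrap bound
\begin{equation}\label{boot}
|\lambda(t)-t|\le\frac t{10}.
\end{equation}
Until the end of Sect.~\ref{S5}, we take $t\in[\tau,T^\star)$, with $T_0$ small independently of $\tau$, and we write $\Gamma=\Gamma_{\lambda(t)}$.

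\subsection{Consequences of the conservation laws}
\begin{lemma}\label{le:cons}
One has
\begin{gather}
\|\eps\|_{\Hh}+|\sigma|+|\xi|\lesssim t^{\frac12},\label{small}\\
(Q,\eps)=-\frac12\|\eps\|^2+O(t^2),\qquad(\cL\eps,\eps)=2p\lambda+O(t^{\frac32}).\label{cons}
\end{gather}
\end{lemma}

\begin{proof}
By scaling, $M(u)=M(Q+\eps)$ and $\lambda E(u)=E(Q+\eps)$. Expanding, and using \eqref{eqQ} and $E(Q)=0$, we get
\begin{align*}
M(u)-M(Q)&=(Q,\eps)+\frac12\|\eps\|^2,\\
\lambda E(u)+M(u)-M(Q)&=\frac12(\cL\eps,\eps)+O\big(\|\eps\|_{\Hh}^3\big).
\end{align*}
At $t=\tau$, these identities and \eqref{init} give $M(u)-M(Q)=O(\tau^2)$ and $E(u)=p+O(\tau^{\frac12})$. At time $t\ge\tau$, the second identity and Lemma~\ref{le:coer} give $\|\eps\|_{\Hh}^2\lesssim t+\|\eps\|_{\Hh}^3$. Since $\delta$ is small, \eqref{small} follows from this and \eqref{mod}. The two identities then yield \eqref{cons}.
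\end{proof}

\section{Control of the primitive}\label{S4}

Define
\[
U(t,x)=-\int_x^\infty u(\tau,x')\,dx'+\int_\tau^t(Du-u^3)(t',x)\,dt' .
\]
This function is $C^1$, bounded on compact time intervals, and
\begin{equation}\label{eqU}
U_x=u,\qquad U_t=Du-u^3 .
\end{equation}
We remove the contribution of the bubble by setting
\begin{equation}\label{defW}
W(t,z)=U(t,x(t)+z)+\lambda^{\frac12}\int_{z/\lambda}^\infty Q .
\end{equation}
Then $W_z(t,z)=w(t,x(t)+z)$. Since $\|w\|=\|\eps\|$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{holder}
|W(t,z)-W(t,z')|\lesssim t^{\frac12}|z-z'|^{\frac12}.
\end{equation}

\subsection{Estimate ahead of the bubble}
\begin{lemma}\label{le:W}
For all $z\ge0$, one has $|W(t,z)|\lesssim t^{\frac58}$.
\end{lemma}

\begin{proof}
Fix $t$ and $z\ge0$, and let $\ell=t^{\frac14}$. Take a smooth function $f\ge0$ supported in $x(t)+z+[\ell,2\ell]$, with $\int f=1$, $f\lesssim\ell^{-1}$ and $\|f'\|\lesssim\ell^{-\frac32}$. By \eqref{small}, $\dot x>0$. Hence, at every time $t'\in[\tau,t]$, we have $y\ge\ell/\lambda$ on the support of $f$, and so
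\begin{equation}\label{far}
\lambda^{-\frac12}Q(y)\lesssim\lambda^{\frac32}\ell^{-2}\lesssim t,\qquad\lambda^{\frac12}\int_y^\infty Q\lesssim\lambda^{\frac32}\ell^{-1}\lesssim t^{\frac54}.
\end{equation}
Moreover, $\|u\|\lesssim1$ and $\int|w|^3\,dx=\lambda^{-\frac12}\int|\eps|^3\lesssim t$. By \eqref{eqU},
\[
\Big|\frac d{dt'}\int Uf\Big|=\Big|\int uDf-\int u^3f\Big|\lesssim\ell^{-\frac32}+t^3+t\ell^{-1}\lesssim t^{-\frac38}.
\]
At $t'=\tau$, we have $|U|\lesssim t^{\frac54}$ on the support of $f$, by \eqref{far} and $\int_0^\infty|\eps^{in}|\lesssim\tau$. Therefore $|\int U(t)f|\lesssim t^{\frac58}$. By \eqref{far} and \eqref{holder}, this integral differs from $W(t,z)$ by $O(t^{\frac54}+t^{\frac12}\ell^{\frac12})=O(t^{\frac58})$.
\end{proof}

\subsection{The component along the tail}
Let $F(z)=e^{z/2}\chi(z)$ and
\[
Y(t)=-\frac1q\int U(t,x(t)+z)F(z)\,dz .
\]

\begin{lemma}\label{le:Y}
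One has $|Y|\lesssim t^{\frac12}$ and
\begin{align}
(\eps,\Gamma)&=2p\lambda^{\frac12}\big(2\lambda^{\frac12}-Y\big)+O(t^{\frac98}),\label{Y1}\\
\dot Y&=\frac{2\lambda^{\frac12}-Y}{2\lambda}+O(t^{-\frac38}).\label{Y2}
\end{align}
\end{lemma}

\begin{proof}
The region $y>0$ contributes $O(t^{\frac32})$ to $(\eps,\Gamma)$. We change variables, integrate by parts, and use Lemma~\ref{le:W} at $z=0$ and on $[0,2]$:
\[
(\eps,\Gamma)=-\frac q2\lambda^{\frac12}\int_{-\infty}^0W_z\,e^{z/2}\,dz+O(t^{\frac32})=\frac q4\lambda^{\frac12}\int WF\,dz+O(t^{\frac98}).
\]
Since $\int_{-\infty}^{\lambda y}F=2+O(|\lambda y|^{\frac12})$, the definition \eqref{defW} and Fubini's theorem give
\[
\int WF\,dz=-qY+\lambda^{\frac12}\int Q(y)\Big(\int_{-\infty}^{\lambda y}F\Big)dy=q\big(2\lambda^{\frac12}-Y\big)+O(t).
\]
This proves \eqref{Y1}. The bound on $Y$ follows because $|(\eps,\Gamma)|\lesssim t$.

Next, by \eqref{eqU},
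\[
-q\dot Y=\int(Du-u^3)(t,x(t)+z)F(z)\,dz-\dot x\int U(t,x(t)+z)F'(z)\,dz .
\]
The term containing $Du$ is bounded by $\|u\|\,\|F'\|\lesssim1$. The function $F$ is bounded and Lipschitz with $F(0)=1$, and $\int Q^3=q$. So the cubic term is
\[
-\lambda^{-\frac12}\int(Q+\eps)^3F(\lambda y)\,dy=-q\lambda^{-\frac12}+O(1).
\]
Finally, $F'-\frac12F$ is supported in $[1,2]$, where $|U(t,x(t)+z)|\lesssim t^{\frac58}$ by Lemma~\ref{le:W} and \eqref{defW}. Thus the last integral equals $-\frac q2Y+O(t^{\frac58})$. As $\dot x=\lambda^{-1}(1+O(t^{\frac12}))$, we obtain \eqref{Y2}.
\end{proof}

\subsection{Refined scaling control}
The bound on $\sigma$ in \eqref{small} is too weak to determine $\lambda$. We use instead
\[
J(t)=\frac1{2p}\int\Lambda Q(y)\,U(t,x(t)+\lambda y)\,dy .
\]
Its derivative involves the quantity
\[
B=\sigma(y\Lambda Q,\eps)+\xi(\Lambda Q,\eps)-3\int Q\Lambda Q\,\eps^2,
\]
which satisfies $|B|\lesssim t$ by \eqref{small}, since $y\Lambda Q\in L^2$.

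\begin{lemma}\label{le:J}
One has
\begin{equation}\label{J}
J=\lambda^{\frac12}+O(t^{\frac58}),\qquad 2p\lambda^{\frac32}\dot J=\frac12\|\eps\|^2+B+O(t^{\frac32}).
\end{equation}
In particular, $|\dot J|\lesssim t^{-\frac12}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{le:W} and \eqref{holder}, $|W(t,\lambda y)|\lesssim t^{\frac58}+t|y|^{\frac12}$. The function $\Lambda Q$ is even and $\int_y^\infty Q-\frac q2$ is odd. Hence, by \eqref{defW} and \eqref{idQ},
\[
2pJ=-\frac q2\lambda^{\frac12}\int\Lambda Q+O(t^{\frac58})=2p\lambda^{\frac12}+O(t^{\frac58}).
\]
We may differentiate $J$ under the integral sign, as $\Lambda Q\in L^1$ and $y\Lambda Q\in L^2$. By \eqref{eqU} and \eqref{eqw},
\[
2p\lambda^{\frac32}\dot J=\big(\Lambda Q,\;V-Q+(1+\xi+\sigma y)(Q+\eps)\big).
\]
Now $(\Lambda Q,Q)=(y\Lambda Q,Q)=0$, $V+\eps=\cL\eps-3Q\eps^2-\eps^3$ and $\cL\Lambda Q=-Q$. So the right-hand side equals $-(Q,\eps)+B-\int\Lambda Q\,\eps^3$, and we conclude by Lemma~\ref{le:cons}.
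\end{proof}

\section{Parameter estimates}\label{S5}

\subsection{Virial-type estimate}
The term $B$ in \eqref{J} has no sign and is of the same order as $\|\eps\|^2$. We cancel it with
\[
G(t)=\int\psi(t,x-x(t))\,w^2(t,x)\,dx,\qquad\psi(t,z)=\int_0^z\chi^2\big(t^{-\frac14}|z'|\big)\,dz' .
\]
Note that $|\psi|\lesssim t^{\frac14}$ and $|\psi_t|\lesssim t^{-\frac34}$. From now on, $\zeta$ and $\varphi$ are given by \eqref{zeta} with $A=t^{\frac14}/\lambda$, which is comparable to $t^{-\frac34}$. Thus $\psi(t,\lambda y)=\lambda\varphi(y)$.

\begin{lemma}\label{le:G}
One has $|G|\lesssim t^{\frac54}$ and
\begin{equation}\label{G}
\lambda\dot G=\|\zeta\eps\|^2-2\big(\cL(\zeta\eps),\zeta\eps\big)+2B+O(t^{\frac54}).
\end{equation}
\end{lemma}

\begin{proof}
The first bound follows from \eqref{small}. By \eqref{eqw},
\[
\lambda\dot G=2\int\varphi\eps V_y+2\int\varphi\eps\,(\sigma\Lambda Q+\xi Q')-(1+\xi)\|\zeta\eps\|^2+\lambda\int\psi_tw^2\,dx .
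\]
The last two terms add up to $-\|\zeta\eps\|^2+O(t^{\frac54})$.

For the first term, Lemma~\ref{le:loc} and integration by parts give
\begin{align*}
2\int\varphi\eps V_y={}&-2\|\Dh(\zeta\eps)\|^2+O(A^{-1}t)+\int(3\zeta^2Q^2-6\varphi QQ')\eps^2\\
&+\int(4\zeta^2Q-2\varphi Q')\eps^3+\frac32\int\zeta^2\eps^4 .
\end{align*}
The second line is $O(t^{\frac32})$. Moreover,
\[
3\zeta^2Q^2-6\varphi QQ'=6\zeta^2Q^2-6Q\Lambda Q+O(A^{-4}),
\]
because the identity is exact for $|y|\le A$, and each term is $O(A^{-4})$ elsewhere. Therefore
\[
2\int\varphi\eps V_y=2\|\zeta\eps\|^2-2\big(\cL(\zeta\eps),\zeta\eps\big)-6\int Q\Lambda Q\,\eps^2+O(t^{\frac32}).
\]

For the second term, we have $\|(\varphi-y)\Lambda Q\|+\|(\varphi-y)Q'\|\lesssim A^{-\frac12}\lesssim t^{\frac38}$. By \eqref{cons}, we also have $(yQ',\eps)=(\Lambda Q,\eps)-\frac12(Q,\eps)=(\Lambda Q,\eps)+O(t)$. Hence
\[
2\int\varphi\eps\,(\sigma\Lambda Q+\xi Q')=2\sigma(y\Lambda Q,\eps)+2\xi(\Lambda Q,\eps)+O(t^{\frac{11}8}).
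\]
Summing these contributions gives \eqref{G}.
\end{proof}

By Lemmas~\ref{le:J} and~\ref{le:G}, $J^2-\frac G{2p}=\lambda+O(t^{\frac98})$ is positive. We define the corrected scale
\begin{equation}\label{defr}
r=\Big(J^2-\frac G{2p}\Big)^{\frac12}=\lambda^{\frac12}+O(t^{\frac58}).
\end{equation}

\begin{lemma}\label{le:r}
One has
\begin{equation}\label{r}
\dot r\ge\frac{3\lambda^{\frac12}-2Y}{2\lambda}-Ct^{-\frac38}.
\end{equation}
\end{lemma}

\begin{proof}
We have $2p\lambda r\dot r=2p\lambda J\dot J-\frac12\lambda\dot G$. By Lemma~\ref{le:J}, replacing the factor $J$ by $\lambda^{\frac12}$ costs $O(t^{\frac98})$. When we insert \eqref{J} and \eqref{G}, the term $B$ cancels and we are left with
\begin{equation}\label{key}
2p\lambda r\dot r=\frac12\int(1-\zeta^2)\eps^2+\big(\cL(\zeta\eps),\zeta\eps\big)+O(t^{\frac98}).
\end{equation}
For $Z=Q^3$ and $Z=Q'$, \eqref{adm} gives $|(\zeta\eps,Z)|=|(\eps,(1-\zeta)Z)|\lesssim t^{\frac12}A^{-\frac12}$. So $(\cL(\zeta\eps),\zeta\eps)\ge-Ct^{\frac74}$ by Lemma~\ref{le:coer}.

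For the first term, we use $\frac12\eps^2\ge\eps\Gamma-\frac12\Gamma^2$ and $\|\zeta^2\Gamma\|\lesssim\lambda A^{\frac12}\lesssim t^{\frac58}$. Together with \eqref{tail} and \eqref{Y1}, this gives
\[
\frac12\int(1-\zeta^2)\eps^2\ge(\eps,\Gamma)-\frac12\|\Gamma\|^2-Ct^{\frac98}\ge p\lambda^{\frac12}\big(3\lambda^{\frac12}-2Y\big)-Ct^{\frac98}.
\]
We divide \eqref{key} by $2p\lambda r$, and use \eqref{defr} and $|Y|\lesssim t^{\frac12}$, to obtain \eqref{r}.
\end{proof}

\subsection{Closing the estimates}
\begin{proof}[Proof of Proposition~\ref{pr:unif}]
Let $m=Y-r$.

\smallskip
\noindent\emph{Upper bound on $m$.} Subtracting \eqref{r} from \eqref{Y2} and using \eqref{defr}, we find
\[
\dot m\le\frac m{2\lambda}+Ct^{-\frac38}.
\]
By \eqref{init} and \eqref{Y1}, $Y(\tau)=\tau^{\frac12}+O(\tau^{\frac58})$, so that $|m(\tau)|\lesssim\tau^{\frac58}$. By \eqref{boot}, $0<\frac1{2\lambda}\le\frac5{9t}$. Since $\frac59<\frac58$, Gronwall's lemma yields
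\begin{equation}\label{upper}
m(t)\le C\Big(\frac t\tau\Big)^{\frac59}\tau^{\frac58}+C\int_\tau^t\Big(\frac ts\Big)^{\frac59}s^{-\frac38}\,ds\le Ct^{\frac58}.
\end{equation}

\smallskip
\noindent\emph{Lower bound on $m$, and estimate of $\eps$.} By \eqref{tail}, \eqref{cons}, \eqref{Y1} and \eqref{defr},
\[
\big(\cL(\eps-\Gamma),\eps-\Gamma\big)=(\cL\eps,\eps)-2(\eps,\Gamma)+\|\Gamma\|^2+O(t^{\frac32})=4p\lambda^{\frac12}m+O(t^{\frac98}).
\]
The scalar products of $\eps-\Gamma$ with $Q^3$ and $Q'$ are $O(t)$. Thus Lemma~\ref{le:coer} gives
\[
\kappa\|\eps-\Gamma\|_{\Hh}^2\le4p\lambda^{\frac12}m+Ct^{\frac98}.
\]
Combined with \eqref{upper}, this proves both $|m|\lesssim t^{\frac58}$ and $\|\eps-\Gamma\|_{\Hh}^2\lesssim t^{\frac98}$.

\smallskip
\noindent\emph{Estimates of $\lambda$ and $x$.} We now know that $Y=\lambda^{\frac12}+O(t^{\frac58})$. So \eqref{Y2} becomes
\[
\frac d{dt}(Y^2)=1+O(t^{\frac18}).
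\]
As $Y^2(\tau)=\tau+O(\tau^{\frac98})$, we obtain $\lambda=Y^2+O(t^{\frac98})=t+O(t^{\frac98})$. It follows that $\dot x=(1+\xi)/\lambda=t^{-1}+O(t^{-\frac78})$. Since $x(\tau)=\ln\tau$, we get $x(t)=\ln t+O(t^{\frac18})$.

\smallskip
\noindent\emph{Conclusion.} We have proved \eqref{unif} on $[\tau,T^\star)$. On this interval, $\|u\|_{\Hh}$, $\dot\lambda$ and $\dot x$ are bounded. So $u$ extends as a smooth solution beyond $T^\star$ by Theorem~\ref{th:CP}~(i), and the parameters extend continuously to $T^\star$. For $T_0$ small, \eqref{small} and \eqref{unif} show that the inequalities in \eqref{adm} and \eqref{boot} are strict at $T^\star$. By Lemma~\ref{le:mod} and continuity, they persist on a neighborhood of $T^\star$. Hence $T^\star=T_0$.
\end{proof}

\section{Compactness arguments}\label{S6}

\begin{proof}[Proof of Theorem~\ref{th1}]
For $n>1/T_0$, let $u_n$ be the solution \eqref{data} with $\tau=1/n$. Denote its decomposition by $\lambda_n$, $x_n$, $\eps_n$, $w_n$. By \eqref{unif} and \eqref{tail}, for $t\in[1/n,T_0]$,
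\begin{equation}\label{wn}
\|w_n(t)\|\lesssim t^{\frac12},\qquad\|\Dh w_n(t)\|=\lambda_n^{-\frac12}\|\Dh\eps_n(t)\|\lesssim t^{-\frac12}\big(t^{\frac9{16}}+t^{\frac34}\big)\lesssim t^{\frac1{16}}.
\end{equation}
Fix $t_1\in(0,T_0)$. On $[t_1,T_0]$, for $n$ large, the solutions $u_n$ are bounded in $\Hh$, and by \eqref{unif} and \eqref{mod} the functions $\lambda_n$, $x_n$ are bounded in $C^1$. By Ascoli's theorem and a diagonal argument, we may therefore pass to a subsequence such that $\lambda_n\to\lambda$ and $x_n\to x$ locally uniformly on $(0,T_0]$, and such that $u_n(T_0)$ converges weakly in $\Hh$. The functions $\lambda$ and $x$ are continuous and satisfy \eqref{th:param}.

Let $S$ be the solution of \eqref{mBO} whose value at $T_0$ is the weak limit of $u_n(T_0)$. By Theorem~\ref{th:CP}~(ii), $S$ exists on $(0,T_0]$, and $u_n(t)\rightharpoonup S(t)$ in $\Hh$ for each $t$ in this interval. Consequently,
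\[
w_n(t)\rightharpoonup w(t):=S(t)-\lambda^{-\frac12}(t)\,Q\Big(\frac{\cdot-x(t)}{\lambda(t)}\Big)\quad\text{in }\Hh .
\]
By weak lower semicontinuity, $w(t)$ satisfies the bounds \eqref{wn}. This proves \eqref{th:S}.

Finally, $\big|\|S(t)\|-\|Q\|\big|\le\|w(t)\|\to0$ as $t\downarrow0$. The mass of $S$ is constant, so $\|S(t)\|=\|Q\|$ for all $t\in(0,T_0]$. Likewise,
\[
\|\Dh S(t)\|=\lambda^{-\frac12}(t)\|\Dh Q\|+O(t^{\frac1{16}})\sim t^{-\frac12}\|\Dh Q\|\quad\text{as }t\downarrow0 .\qedhere
\]
\end{proof}

\begin{remark}
The proof also identifies the leading part of the remainder. Passing to the limit in \eqref{unif} and using \eqref{th:param}, we find
\[
\Big\|w(t)+\frac q2\,e^{x/2}\,\mathbf 1_{x<\ln t}\Big\|_{L^2}\lesssim t^{\frac9{16}},
\]
whereas the tail itself has $L^2$ norm $(2pt)^{\frac12}$.
\end{remark}

\end{document}
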